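\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Adj}{\mathcal{A}}
\newcommand{\orc}{\widehat{\beta}^{\mathrm{oracle}}}
\newcommand{\itr}[1]{\widehat{\beta}^{(#1)}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]

\title{The folded concave Laplacian spectral penalty reaches the block oracle at the minimax signal strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The folded concave Laplacian spectral penalty estimates parameters that form a block diagonal matrix with unknown blocks. Carmichael proved that two steps of a local linear approximation (LLA) algorithm for this penalty return the oracle estimator, but at signal strengths no better than those needed by entrywise methods. We prove two step convergence from a much larger set of initializers, and we determine the optimal signal strength. Consider the Gaussian sequence model on $d$ nodes with noise level $\sigma_n$ and at most $\log d$ blocks, of arbitrary sizes, topologies and signs. With a suitably steep penalty, two LLA steps from the rescaled data return the oracle once the spectral gap of the target exceeds $C\sigma_n d^{3/4}(\log d)^{1/4}$. No estimator can improve this by more than a constant. The nonzero entries may thus be polynomially smaller than the noise. We also treat more numerous blocks and linear regression.
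\end{abstract}

\section{Introduction}

A structured penalty is valuable when it detects signals too weak to be seen one coordinate at a time. For block diagonal sparsity the parameter $\beta\in\mathbb{R}^D$, $D=\binom d2$, lists the edge weights of a graph on $d$ nodes, and the structure is the partition into connected components. A node in a large block has many edges, and together these edges should reveal its block even when each is small.

\citet{C21} introduced the \emph{folded concave Laplacian spectral} (FCLS) penalty for this problem. His main theorem states that two steps of the LLA algorithm produce the \emph{block oracle}, the estimator that knows the partition. The resulting rates, however, are often worse than those of entrywise penalties \citep{FXZ14}. His simulations show the opposite ordering, and he pointed to this discrepancy as a sign that the theory could be improved. We show that it can be improved all the way to the minimax rate.

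\subsection{Contributions and outline}

Section \ref{s:pen} recalls the algorithm. Section \ref{s:theory} enlarges its known basin of attraction for a general convex loss. Let $\Delta$ be the spectral gap of the target and $q$ the largest block size. The permitted Laplacian error of the initializer grows from order $\Delta/\sqrt q$ to order $\Delta/\log q$, or to order $\Delta$ for the basic graph below, provided no row of the error is too large in Euclidean norm.

Section \ref{s:shrink} contains the main result, Theorem \ref{thm:main}, and a matching lower bound. Section \ref{s:reg} treats linear regression. Proofs are in the appendix.

For comparisons we use the \emph{basic graph}: $K\ge2$ complete blocks of size $q$ with entries $\pm\mu$, so that $\Delta=q\mu$. With $\sigma_n=\sigma/\sqrt n$, the following orders of $\mu/\sigma_n$ suffice.
\begin{center}
\begin{tabular}{lll}
\hline
Model & \citet{C21} & This paper\\ \hline
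Gaussian sequence, $K$ bounded & $\sqrt{\log d}$ & $(\log d/d)^{1/4}$, optimal\\
Gaussian sequence, $K\le q/\log^{11}d$ & $\sqrt{K\log d}$ & $(K\log d/q)^{1/4}$\\
Regression, fixed design & $Kq^{3/2}\sqrt{\log d}$ & $K^{1/2}q^{3/4}\sqrt{\log d}$\\
Regression, $N(0,I)$ design, $K$ bounded & $d^{3/2}\sqrt{\log d}$ & $(\log d/d)^{1/4}$, optimal\\ \hline
\end{tabular}
\end{center}
Except in the third row, we use a penalty from Carmichael's class whose slope grows with $d$. Proposition \ref{prop:steep} shows that such growth is necessary. The last row uses three steps.

\subsection{Related literature}

We know of no improvement of Carmichael's oracle theory in later work. Our framework is his, and it derives from \citet{FXZ14}. Contraction over several LLA steps was developed for entrywise penalties by \citet{Z13} and \citet{FLSZ18}.

The closest perturbation result is that of \citet{BDS21}. They control Laplacian eigenvectors row by row through the $\ell_\infty$ norm of the inverse Laplacian. They also show that this norm exceeds the inverse spectral gap by at most a logarithmic factor, which in general cannot be removed. Their hypothesis involves the ratio of $d$ to the smallest block size. We use the same norm, but we argue block by block and need no balance condition. Our main new tool, Lemma \ref{lem:mix}, shows that the logarithm moves to a lower order term when a weak signal is viewed through the absolute values of noisy observations.

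We also use the leave-one-out method of \citet{AFWZ20}. See \citet{DLS21} for its application to Laplacians, and \citet{B24} for spectral bisection with deterministic clusters. Theorem \ref{thm:minimax} follows the strategy of \citet{CX16} for planted partitions, and Proposition \ref{prop:red} uses an entrywise reduction in the style of \citet{MW15}.

\subsection{Network constructions and notation}

For $x\in\mathbb{R}^D$ let $\Adj(x)$ be the symmetric matrix with zero diagonal and off-diagonal entries $x_{ij}$. Its Laplacian is $\Lap(x)=\sum_{i<j}x_{ij}(e_i-e_j)(e_i-e_j)^T$. Eigenvalues $\lambda_1\le\lambda_2\le\cdots$ are in increasing order. For a matrix $W$, $\|W\|$ is the operator norm, $W_i$ is the $i$th row, $\|W\|_{2\to\infty}=\max_i\|W_i\|_2$, and $W^+$ is the pseudoinverse. Scalar functions act entrywise on vectors. Constants $c,C$ may change between occurrences.

The \emph{blocks} are the $K$ connected components of the support graph of the target $\beta^*\neq0$, including isolated nodes. The largest has $q$ nodes, and the smallest that is not a single node has $q_0$ nodes. Let $S$ be the set of within-block pairs, and let $\Pi$ be the orthogonal projection onto vectors that are constant on blocks. Set
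\[
\gap(\beta)=\min_{B:\,|B|\ge2}\lambda_2\big(\Lap(|\beta_B|)\big),\qquad \Delta=\gap(\beta^*),
\]
where $\beta_B$ is the subgraph induced on the block $B$. Laplacians are monotone in the weights. Hence lowering each weight in $B$ by at most $\gamma$ lowers $\lambda_2$ by at most $|B|\gamma$. Bounding the operator norm by row sums also gives
\begin{equation}\label{eq:lip}
|\gap(\beta)-\gap(\beta')|\le2\sqrt q\,\|\beta-\beta'\|_2 .
\end{equation}

\section{The penalty and the LLA algorithm}\label{s:pen}

The FCLS problem is to minimize $\ell(\beta)+\frac12\sum_i g_\tau(\lambda_i(\Lap(|\beta|)))$. We assume that $\ell$ is convex and differentiable, and that it has a unique minimizer $\orc$ subject to $\beta_{S^c}=0$.

As in \citet{C21}, $g_\tau$ is \emph{SCAD-like} with parameters $a_0\ge a_1>0$ and $b_2>b_1>0$. That is, it is nondecreasing, concave and differentiable on $[0,\infty)$, and
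\[
g_\tau(0)=0,\qquad g_\tau'(0)=a_0\tau,\qquad g'_\tau\ge a_1\tau\text{ on }[0,b_1\tau],\qquad g'_\tau=0\text{ on }[b_2\tau,\infty).
\]
An LLA step from $\beta$ returns any minimizer, assumed to exist, of
\begin{equation}\label{eq:lla}
b\mapsto\ell(b)+\tfrac12\sum_{i<j}M_{ij}|b_{ij}|,\qquad M_{ij}=(e_i-e_j)^Tg_\tau'\big(\Lap(|\beta|)\big)(e_i-e_j),
\end{equation}
where $g'_\tau$ acts on the eigenvalues. The iterates are $\itr0,\itr1,\dots$. The algorithm \emph{converges in $t$ steps} if $\itr{k}=\orc$ for every $k\ge t$.

\begin{fact}[\citealp{C21}, Theorem 3.1]\label{fact:one}
If $\beta_{S^c}=0$, $\gap(\beta)\ge b_2\tau$ and $\|\nabla_{S^c}\ell(\orc)\|_\infty<a_0\tau/q$, then the LLA step from $\beta$ returns $\orc$.
\end{fact}

\section{Oracle properties of the FCLS penalty}\label{s:theory}

\subsection{A larger basin for two step convergence}

Let $L^*=\Lap(|\beta^*|)$ and $T^*=\max_i\|L^{*+}e_i\|_1$. Appendix \ref{a:spec} recalls that
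\begin{equation}\label{eq:T}
T^*\le(1+\log q)/\Delta\ \text{ always},\qquad T^*\le2/\Delta\ \text{ for the basic graph}.
\end{equation}
We measure the initial error $\xi=|\itr0|-|\beta^*|$ by $r=\|\Lap(\xi)\|$ and by
\[
\rho=2T^*r+\sqrt q\,\|L^{*+}\Adj(\xi)\|_{2\to\infty}\ \le\ T^*\big(2r+\sqrt q\,\|\Adj(\xi)\|_{2\to\infty}\big).
\]
Let $\mathcal O$ collect the minimizers of $\ell(\beta)+\frac12\sum_Sw_{ij}|\beta_{ij}|$ subject to $\beta_{S^c}=0$, over all weights with
\[
0\le w_{ij}\le a_0\tau\min\{7\rho^2/|B|,\ 3r^2/\Delta^2\}\qquad(i,j\in B).
\]

\begin{theorem}\label{thm:basin}
Suppose $\rho\le1/5$ and
\begin{equation}\label{eq:split}
\lambda_K\big(\Lap(|\itr0|)\big)\le b_1\tau,\qquad\lambda_{K+1}\big(\Lap(|\itr0|)\big)\ge b_2\tau .
\end{equation}
Suppose also that every $\beta\in\mathcal O$ has $\|\nabla_{S^c}\ell(\beta)\|_\infty<a_1\tau/(4q)$ and $\gap(\beta)\ge b_2\tau$. Then the LLA algorithm converges in two steps.
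\end{theorem}

This contains the operator norm form of Theorem 3.2 of \citet{C21}. That theorem requires $r\le\Delta/(64\sqrt q)$, which by \eqref{eq:T} and $\|\Adj(\xi)\|\le2r$ forces $\rho<0.07$. It imposes the same remaining conditions, on a superset of $\mathcal O$. For the basic graph, Theorem \ref{thm:basin} allows an error of $c\mu$ on every true edge and on $q$ false edges per node. The earlier hypothesis covers this only for errors of size $c\mu/\sqrt q$.

\subsection{Conditions at the oracle alone}

Under restricted strong convexity the conditions on $\mathcal O$ can be dropped. Put $G(u)=\nabla\ell(\orc+u)-\nabla\ell(\orc)$. We say that $\mathrm{RSC}(\alpha)$ holds, with constant $\kappa>0$, if
\[
u^TG(u)\ge\kappa\max\{\|u\|_2^2,\|G(u)\|_\infty^2\}\quad\text{whenever }\|u_{S^c}\|_1\le\alpha\|u_S\|_2\text{ and }\|u\|_2\le\tau/\sqrt q .
\]
Define
\[
\mathcal N(\eta)=\big\{\beta:\ \gap(\beta)\ge b_2\tau,\ \ \|\beta_{S^c}\|_2\le\eta\tau/\sqrt q,\ \ \|\beta_{S^c}\|_1\le\eta^2\tau\big\}.
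\]

\begin{theorem}\label{thm:rsc}
Suppose $\gap(\orc)\ge2b_2\tau$, $\|\nabla_{S^c}\ell(\orc)\|_\infty\le a_1\tau/(8q)$ and $\itr0\in\mathcal N(\eta)$.
\begin{enumerate}
\item[(a)] If $\mathrm{RSC}(\alpha)$ holds for some $\alpha>0$ and $\eta\le cq^{-1/4}$, the algorithm converges in two steps.
\item[(b)] If $\mathrm{RSC}(\sqrt q)$ holds and $\eta\le c(q_0/q)^{1/6}$, it converges in $2+\lceil\log_2\log_2q\rceil$ steps.
\end{enumerate}
Here $c>0$ depends only on $a_0,a_1,b_1,b_2,\kappa$ and, in (a), on $\alpha$.
\end{theorem}

\begin{remark}
The radius in Theorem \ref{thm:basin} is sharp up to a constant. Take the basic graph, $\ell(\beta)=\frac12\|\beta-\beta^*\|_2^2$ and $a_0\tau\ge2\mu$. Initialize at $\beta^*$ with all edges at node $i$ deleted. Then $r=\Delta$ and $\|\xi\|_2\le\Delta/\sqrt q$, so $\rho\le6$. While $i$ is isolated, $e_i$ lies in the kernel of the Laplacian, and so $M_{ij}\ge a_0\tau$ for all $j$. Thus $i$ stays isolated forever.
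\end{remark}

\section{Block diagonal shrinkage}\label{s:shrink}

In this section $\ell(\beta)=\frac12\|Y-\beta\|_2^2$ for a preliminary estimate $Y$. An LLA step then soft-thresholds $Y_{ij}$ at $M_{ij}/2$.

\begin{remark}\label{rem:thr}
Matching the entrywise rate requires only Fact \ref{fact:one}. If $\|Y-\beta^*\|_\infty\le\gamma$, hard-thresholding $Y$ at $\gamma$ gives a vector supported on $S$ with gap at least $\Delta-2q\gamma$. With $\tau=2q\gamma/a_0$, one step from this vector returns the oracle whenever $\Delta\ge2(1+b_2/a_0)q\gamma$. No independence is needed, so this also covers covariance estimation.
\end{remark}

To go below the entrywise rate, we assume from now on that $Y=\beta^*+\sigma_nZ$ with $Z\sim N(0,I_D)$, known $\sigma_n$, and $d\ge3$.

\subsection{Two step convergence below the noise level}

Let $t_k=\sqrt{2/\pi}\,d+4k\sqrt{d\log d}$ for $k=1,2$. We use any SCAD-like penalty with the following parameters, and we start from a multiple of the data:
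\begin{equation}\label{eq:tune}
\tau=\sigma_n,\qquad a_0=a_1=12q\sqrt{\log d},\qquad b_1=t_1/t_2,\qquad b_2=1,\qquad\itr0=Y/t_2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\nu=\sqrt{d\log d+Kq}$. There is an absolute constant $C_0$ such that, if
\begin{equation}\label{eq:rate}
\Delta\ge C_0\,\sigma_n\big(\sqrt{q\nu}+\nu\log^{5/2}d\big),
\end{equation}
then the LLA algorithm with \eqref{eq:tune} converges in two steps with probability at least $1-7d^{-2}$. The same holds if $q$ is replaced throughout by any upper bound on the block sizes.
\end{theorem}

The blocks may be unbalanced or sparse, and the entries may have any signs and magnitudes. With $d$ in place of $q$, the procedure depends only on $d$ and $\sigma_n$. It then succeeds for every target with
\begin{equation}\label{eq:clean}
K\le\log d\qquad\text{and}\qquad\Delta\ge C\sigma_nd^{3/4}(\log d)^{1/4}.
\end{equation}

This initializer is far from the target, because each null entry of $|Y|$ has mean $\sigma_n\sqrt{2/\pi}$. A constant added to all edges, however, shifts the Laplacian eigenvalues and leaves the eigenvectors unchanged. The numbers $t_1,t_2$ place the bend of the penalty just above this shift.

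\subsection{Optimality}

\begin{theorem}\label{thm:minimax}
Let $d=Kq\ge16$ with $K,q\ge2$. Consider the targets with $K$ blocks of size $q$ and $\Delta\ge q\mu$, and put
\[
\mu^*=\sigma_n\max\big\{(\log d/q)^{1/4},(\log d/q)^{1/2}\big\}.
\]
\begin{enumerate}
\item[(a)] If $\mu\le\mu^*/4$, every estimator differs from $\orc$ with probability at least $1/2$ for some such target.
\item[(b)] If $\mu\ge C\mu^*$, exhaustive search recovers the blocks of every such target, and hence $\orc$, with probability at least $1-2d^{-3}$.
\end{enumerate}
\end{theorem}

Taking $K=2$ shows that \eqref{eq:clean} is optimal up to a constant. The next result shows that no penalty of fixed shape, such as SCAD, can beat the order $\sigma_n\sqrt{\log d}$.

\begin{proposition}\label{prop:steep}
For the basic graph with $d\to\infty$, suppose $(a_0/b_1)(\mu+\sigma_n)\le\sigma_n\sqrt{2\log d}$. Then, with probability tending to one, there is no $\tau$ for which $\orc$ is a fixed point of the LLA algorithm.
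\end{proposition}

For equal blocks with $K\le q/\log^{11}d$, condition \eqref{eq:rate} reads $\Delta/q\ge C\sigma_n(K\log d/q)^{1/4}$. This exceeds $\mu^*$ by the factor $K^{1/4}$, which appears to be the price of polynomial running time.

\begin{proposition}\label{prop:red}
Suppose $\omega=8(\mu/\sigma_n)^2\log d\le1$. Take a random graph whose edges appear independently, with probability $(1+\omega)/2$ within blocks and $1/2$ between blocks. A randomized entrywise map, which does not use the blocks, turns this graph into a vector within total variation $3d^{-2}$ of $Y$, where $\beta^*$ is the basic graph with independent uniform signs.
\end{proposition}

\citet{CX16} conjecture that, up to logarithms, polynomial time recovery in this graph model is impossible when $\omega^2\ll K/q$. \citet{CMSW25} give low-degree evidence for this when $K\le d^{1/2-\epsilon}$. Conditional on the conjecture, the rate above is therefore optimal among polynomial time methods, up to logarithmic factors.

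\section{Block sparse regression}\label{s:reg}

Let $y=X\beta^*+\varepsilon$ with $X\in\mathbb{R}^{n\times D}$, and let $\ell(\beta)=\|y-X\beta\|_2^2/(2n)$. Write $s$ for the number of nonzero entries of $\beta^*$. Put $\gamma=C\sigma\sqrt{\log d/n}$ for a large absolute constant $C$.

\subsection{Fixed design}

We work in the setting of \citet[Section 5.1]{C21}. The noise has independent, centered, $\sigma$ sub-Gaussian entries, and the columns of $X$ have norm at most $\sqrt n$. We assume $\|Xu\|_2^2\ge\kappa_0n\|u\|_2^2$ when $u$ is supported on $S$. We assume the same when $\|u_{J^c}\|_1\le3\|u_J\|_1$, where $J$ is the support of $\beta^*$.

\begin{corollary}\label{cor:fixed}
Initialize at the Lasso with parameter $\gamma$, hard-thresholded at $b_2\tau/q$. If
\[
C'q^{3/4}\sqrt s\,\gamma\le\tau\le\Delta/(3b_2),
\]
the algorithm converges in two steps with probability at least $1-d^{-2}$. Here $C'$ depends only on $\kappa_0,a_0,a_1,b_1,b_2$.

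If the bound on $\|Xu\|_2$ also holds for $\|u_{S^c}\|_1\le\sqrt q\|u_S\|_2$, then $q^{3/4}$ may be replaced by $q^{1/2}(q/q_0)^{1/6}$, with convergence in $2+\lceil\log_2\log_2q\rceil$ steps.
\end{corollary}

For the basic graph the two requirements are $\mu\gtrsim\sqrt Kq^{3/4}\gamma$ and $\mu\gtrsim\sqrt{Kq}\,\gamma$. Both are weaker than the condition $\mu\gtrsim\sqrt Kq\gamma$ of \citet{FXZ14} for the Lasso-initialized entrywise LLA. Multi-stage entrywise methods reach $\mu\gtrsim\gamma$ under sparse eigenvalue conditions \citep{Z13,FLSZ18}. For a Gaussian design we can go below that as well.

\subsection{Gaussian design}

Let the entries of $X$ and $\varepsilon/\sigma$ be independent standard normals. We debias by sample splitting, as in \citet{NT20}. Let $\widetilde\beta$ be the Lasso with parameter $\gamma$ on the first half of the data. On the second half $(X_2,y_2)$, of size $n'=n/2$, set
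\[
R=y_2-X_2\widetilde\beta,\qquad Y=\widetilde\beta+X_2^TR/n',\qquad\sigma_n=\|R\|_2/n'.
\]
Apply the two steps of Theorem \ref{thm:main} to $Y$. Then take one LLA step for the full least squares loss, with the same penalty.

\begin{corollary}\label{cor:gauss}
Suppose $d\to\infty$, $|S|\log d=o(n)$, and \eqref{eq:rate} holds with $2\sigma/\sqrt n$ in place of $\sigma_n$. Then the output is the least squares block oracle with probability tending to one. For a bounded number $K\ge2$ of equal blocks, this order of $\Delta$ is minimax optimal.
\end{corollary}

\section{Discussion}

The FCLS penalty does pool evidence across the edges of a block. With few blocks it does so optimally, and its advantage over entrywise thresholding is polynomial in the block size.

Some limits remain. For many blocks, optimality among polynomial time methods is conditional and holds only up to logarithms. When $K$ is comparable to $q$ or larger, for instance because many nodes are isolated, Theorem \ref{thm:main} gives nothing beyond Remark \ref{rem:thr}. The tuning \eqref{eq:tune} uses the noise distribution, and its constants were chosen for the proof rather than for practice. We have not obtained rates below the noise level for covariance estimation or logistic regression.

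\appendix

\section{Laplacian spectral bounds}\label{a:spec}

For $V\in\mathbb{R}^{d\times K}$ with orthonormal columns, write
\[
W=(I-\Pi)V,\qquad\delta_B=\sqrt{|B|}\,\max_{i\in B}\|W_i\|_2 .
\]
For $i\in B$ we have $\|(\Pi V)_i\|_2\le\|\Pi e_i\|_2=|B|^{-1/2}$, and so $\|V_i\|_2\le(1+\delta_B)|B|^{-1/2}$.

\subsection{The LLA weights}

\begin{lemma}\label{lem:w}
Suppose $\beta$ satisfies \eqref{eq:split}, and let $V$ span the bottom $K$ eigenvectors of $\Lap(|\beta|)$. For $i,j\in B$,
\[
M_{ij}\le a_0\tau\|W_i-W_j\|_2^2\le a_0\tau\min\{4\delta_B^2/|B|,\ 2\|W\|^2\}.
\]
If $\|W\|\le1/2$ and every $\delta_B\le1/4$, then $M_{ij}\ge a_1\tau/(2q)$ on $S^c$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $a_1\tau VV^T\preceq g'_\tau(\Lap(|\beta|))\preceq a_0\tau VV^T$. Within a block $V_i-V_j=W_i-W_j$, which gives the first claim.

The range of $\Pi$ has dimension $K$, and $V^T\Pi V=I-W^TW\succeq\frac34I$. Therefore $\|V^T\Pi v\|_2\ge\frac{\sqrt3}2\|\Pi v\|_2$ for all $v$. If $i$ and $j$ lie in different blocks, of sizes $m$ and $m'$, then
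\[
\|V_i-V_j\|_2\ge\Big(\frac{\sqrt3}2-\frac{\sqrt2}4\Big)\sqrt{\frac1m+\frac1{m'}}\ge\frac1{\sqrt{2q}}.\qedhere
\]
\end{proof}

\subsection{Row-wise perturbation}

Let $L_0$ be a Laplacian with nonnegative weights whose components are the blocks. Put $\Delta_0=\lambda_{K+1}(L_0)$, $T_B=\max_{i\in B}\|L_0^+e_i\|_1$ and $T=\max_BT_B$. Note that $T\ge1/\Delta_0$.

Let $E=\Lap(\xi)$ satisfy $\|E\|\le r<\Delta_0/2$. Let $V$ hold the bottom $K$ eigenvectors of $H=L_0+E$, with $HV=V\Lambda$. Weyl's inequality gives $\|\Lambda\|\le r$. Moreover
\begin{equation}\label{eq:syl}
L_0W=V\Lambda-EV=W\Lambda-(I-\Pi)EV,\qquad\text{whence}\qquad\|W\|\le\frac r{\Delta_0-r}.
\end{equation}

\begin{lemma}\label{lem:row}
If $Tr\le1/10$, then $\|W\|\le\frac{10}9r/\Delta_0\le\frac19$ and
\[
\delta_B\le\tfrac54\Big(2T_Br+\sqrt{|B|}\,\max_{i\in B}\|(L_0^+\Adj(\xi)V)_i\|_2\Big).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:syl}. The same identity gives
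\[
W=L_0^+\big(V\Lambda-\diag(E)V\big)+L_0^+\Adj(\xi)V .
\]
For $j\in B$, row $j$ of $V\Lambda-\diag(E)V$ has norm at most $2r(1+\delta_B)|B|^{-1/2}$. Since $L_0^+$ is block diagonal, the first term contributes at most $2T_Br(1+\delta_B)\le2T_Br+\delta_B/5$ to $\delta_B$. Rearranging proves the claim.
\end{proof}

\subsection{The inverse Laplacian}

On a block of size $m$ we have $L^{*+}=\int_0^\infty(e^{-tL^*}-\Pi)\,dt$. The matrix $e^{-tL^*}$ is stochastic, so each row of the integrand has $\ell_1$ norm at most $\min\{2,\sqrt me^{-t\Delta}\}$. Integrating gives the first bound in \eqref{eq:T}, which is due to \citet{BDS21} up to constants. For the basic graph $L^{*+}=(I-\Pi)/\Delta$, which gives the second.

For Theorem \ref{thm:main} the relevant weights are $\psi(\beta^*)$, where $\psi(b)=\E|b+Z|-\E|Z|$ for a standard normal $Z$. This function is even and convex, and $\psi'(b)=\Pb(|Z|\le b)\ge\frac12\min(b,1)$ for $b\ge0$. Integrating gives $\psi(b)\ge\frac14\min(b^2,b)$ and
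\begin{equation}\label{eq:young}
b\le2\psi(b)/\theta+\theta/2\qquad(b\ge0,\ 0<\theta\le1).
\end{equation}

\begin{lemma}\label{lem:mix}
Let $x\ge0$ be weights on $m\ge2$ nodes with $\lambda_2(\Lap(x))\ge\Delta$, and let $L=\Lap(\psi(x))$. Then
\[
\max_i\|L^+e_i\|_1\le352\max\big\{m/\Delta^2,\ \lceil\log m\rceil/\Delta\big\}.
\]
\end{lemma}

\begin{proof}
Put $p=\lceil\log m\rceil$, $\theta=\min\{\Delta/m,1/p\}$ and $\Gamma=\theta\Delta/4$. By \eqref{eq:young}, $\Lap(x)\preceq(2/\theta)L+(\theta m/2)I$. Hence $\lambda_2(L)\ge\Gamma$.

Let $f\perp\mathbf 1$ satisfy $\|Lf\|_\infty\le\Gamma$. We bound the moments $N_k=m^{-1}\sum_ig_i^k$ of $g=|f|$ by testing against powers of $g$, as in Moser iteration. The spectral gap gives $N_1\le N_2^{1/2}\le1$. Also $g_i(Lg)_i\le f_i(Lf)_i\le\Gamma g_i$. For an integer $2\le k\le p$, multiply this by $g_i^{k-2}$ and sum over $i$:
\begin{equation}\label{eq:energy}
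\sum_{i<j}\psi(x_{ij})(g_i-g_j)(g_i^{k-1}-g_j^{k-1})\le\Gamma mN_{k-1}.
\end{equation}

We now apply \eqref{eq:young} with a different parameter on each edge. Take a pair with $g_i\ge g_j$ and $g_i>0$. Put $t=g_j/g_i$ and $Q=1+t+\dots+t^{k-1}$, so that $1\le Q\le p$. The quantity $(g_i^{k/2}-g_j^{k/2})^2$ is at most $g_i^k$. It is also at most
\[
g_i^k(1-t^k)(1-t^{k-1})=Q(g_i-g_j)(g_i^{k-1}-g_j^{k-1}).
\]
Using \eqref{eq:young} with parameter $\theta Q\le1$, we obtain
\[
x_{ij}(g_i^{k/2}-g_j^{k/2})^2\le\frac2\theta\psi(x_{ij})(g_i-g_j)(g_i^{k-1}-g_j^{k-1})+\frac\theta2\sum_{l=0}^{k-1}g_i^{k-l}g_j^l .
\]
Sum over pairs. The left side is at least $\Delta m(N_k-N_{k/2}^2)$. By \eqref{eq:energy} and $\theta m\le\Delta$,
\[
N_k-N_{k/2}^2\le\tfrac12N_{k-1}+\tfrac12N_k+\tfrac12\sum_{l=1}^{k-1}N_lN_{k-l}.
\]
Cauchy--Schwarz gives $N_{k/2}^2\le N_1N_{k-1}\le N_{k-1}$. Therefore
\[
N_k\le3N_{k-1}+\sum_{l=1}^{k-1}N_lN_{k-l}.
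\]
By induction and the recurrence for the Catalan numbers, $N_k\le4^{k-1}\mathrm{Cat}_{k-1}\le16^k$. Thus $\|f\|_\infty\le(mN_p)^{1/p}\le16e<44$.

Finally, if $\|h\|_\infty\le1$ then $\|LL^+h\|_\infty\le2$. Rescaling gives $\|L^+h\|_\infty\le88/\Gamma$, which is the claim.
\end{proof}

\section{Proofs for Section \ref{s:theory}}

\begin{proof}[Proof of Theorem \ref{thm:basin}]
Lemma \ref{lem:row} with $L_0=L^*$ gives $\delta_B\le\frac54\rho\le\frac14$ and $\|W\|\le\frac{10}9r/\Delta\le\frac19$. By Lemma \ref{lem:w}, the weights $M_S$ are among those allowed in $\mathcal O$, and $M_{ij}/2\ge a_1\tau/(4q)$ on $S^c$.

Let $F$ be the objective in \eqref{eq:lla}, and let $\bar\beta\in\mathcal O$ minimize $F$ subject to $\beta_{S^c}=0$. This minimizer exists because a convex function with a unique minimizer has bounded sublevel sets. Convexity and the optimality conditions on $S$ give, for every $b$,
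\[
F(b)-F(\bar\beta)\ge\sum_{S^c}\big(M_{ij}/2-|\nabla_{ij}\ell(\bar\beta)|\big)|b_{ij}|.
\]
All coefficients on the right are positive. So $\itr1$ vanishes on $S^c$ and belongs to $\mathcal O$. Since also $\orc\in\mathcal O$, Fact \ref{fact:one} applies at $\itr1$ and at $\orc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rsc}]
Here constants may depend on $a_0,a_1,b_1,b_2,\kappa$. Put $\vartheta=(q/q_0)^{1/6}$. In both parts $\vartheta\eta\le c$. We analyze one step $\beta\mapsto\beta^+$ from $\beta\in\mathcal N(\eta)$.

\emph{1. The weights.} Take $L_0=\Lap(|\beta_S|)$ and $E=\Lap(|\beta_{S^c}|)=\diag(v)-A$, where $A$ is the adjacency matrix. Then $\|E\|$ and $\|v\|_2$ are at most $r=2\eta^2\tau$, and $\|A\|_F^2\le2\eta^2\tau^2/q$. For small $c$ we have $r\le\min(b_1,b_2/4)\tau$. Since $E\succeq0$, \eqref{eq:split} holds, and \eqref{eq:syl} gives $\|W\|\le1/3$.

Restricting \eqref{eq:syl} to the rows in a block $B$ of size $m\ge2$ gives
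\[
b_2\tau\|W_B\|_F\le2r\|W_B\|_F+\|v_B\|_2/\sqrt m+\|A_B\|_F .
\]
Hence $\|W_B\|_F^2\le C\tau^{-2}(\|v_B\|_2^2/m+\|A_B\|_F^2)$. In particular $\delta_B\le C\eta\le1/4$. Lemma \ref{lem:w} now gives $M_{ij}\ge a_1\tau/(2q)$ on $S^c$, and
\[
\|M_S\|_2\le C\tau\sum_B\sqrt{|B|}\,\|W_B\|_F^2\le C\tau\Big(\frac{\eta^4}{\sqrt{q_0}}+\frac{\eta^2}{\sqrt q}\Big)\le\min\Big(2\kappa,\frac{a_1}4\Big)\frac{\eta_+\tau}{\sqrt q},
\]
where $\eta_+=C_1(\eta^2+\vartheta^3\eta^4)$ for a suitable $C_1$. Choose $c$ with $4C_1c\le1$. Then
\begin{equation}\label{eq:quad}
\vartheta\eta_+\le2C_1(\vartheta\eta)^2\le c/2,\qquad\text{and in part (a)}\qquad\eta_+\le c/\sqrt q .
\end{equation}

\emph{2. The new iterate.} Let $u=\beta^+-\orc$. The optimality conditions and $\nabla_S\ell(\orc)=0$ give
\[
0\le u^TG(u)\le\tfrac12\|M_S\|_2\|u_S\|_2-\frac{a_1\tau}{8q}\|u_{S^c}\|_1 .
\]
So $\|u_{S^c}\|_1\le\sqrt q\,\eta_+\|u_S\|_2$. For small $c$, \eqref{eq:quad} places $u$ in the relevant cone.

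If $\|u\|_2>\tau/\sqrt q$, monotonicity of $t\mapsto u^TG(tu)$ and RSC would give $u^TG(u)\ge\kappa\|u\|_2\tau/\sqrt q$. This is impossible because $\eta_+<1$. Thus RSC applies to $u$ itself, and
\[
\max\{\|u\|_2,\|G(u)\|_\infty\}\le\eta_+\tau/\sqrt q,\qquad\|u_{S^c}\|_1\le\eta_+^2\tau .
\]
By \eqref{eq:lip}, $\gap(\beta^+)\ge(2b_2-2\eta_+)\tau\ge b_2\tau$. Therefore $\beta^+\in\mathcal N(\eta_+)$.

\emph{3. Termination.} If $\eta_+<a_1/(8\sqrt q)$, then $|\nabla_{ij}\ell(\beta^+)|<a_1\tau/(4q)\le M_{ij}/2$ on $S^c$. This forces $\beta^+_{S^c}=0$, and by Fact \ref{fact:one} all later iterates equal $\orc$. In part (a) this happens at the first step. In part (b), \eqref{eq:quad} gives $\eta_t\le c\,2^{1-2^t}$ after $t$ steps. So it happens by step $t=\max\{1,\lceil\log_2\log_2q\rceil\}$.
\end{proof}

\section{Proofs for Section \ref{s:shrink}}

By scaling we take $\sigma_n=1$. We use two standard inequalities.

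First, if $\zeta$ is a centered $1$-Lipschitz function of a standard Gaussian vector, then $\E e^{t\zeta}\le e^{t^2/2}$ for all $t$.

Second, let $\zeta_k$ be independent variables obeying this bound, and let $A_k$ be symmetric $m\times m$ matrices. Then $\Pb(\|\sum\zeta_kA_k\|\ge t)\le2m\exp(-t^2/(2\|\sum A_k^2\|))$ \citep{T12}. For a Laplacian on $m$ nodes we have $\|\sum A_k^2\|=2m$, so
\begin{equation}\label{eq:conc}
\Pb\big(\|\Lap(\zeta)\|\ge4\sqrt{m\log d}\big)\le2md^{-4}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Set $\xi=|Y|-\E|Y|$, $E=\Lap(\xi)$, $L_0=\Lap(\psi(\beta^*))$, $H=L_0+E$ and $r=4\sqrt{d\log d}\le4\nu$. Outside an event of probability $4d^{-2}$,
\[
\|E\|\le r,\qquad\max\{\|Z\|_\infty,\|\xi\|_\infty\}<3\sqrt{\log d}.
\]
Lemma \ref{lem:mix} and \eqref{eq:rate} give
\begin{equation}\label{eq:TB}
T_B\le C\big(|B|/\Delta^2+\log d/\Delta\big),\qquad T\nu\le C/C_0 .
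\end{equation}
We take $C_0$ large enough that $Tr\le1/10$.

\medskip\noindent\emph{1. The spectrum of the initializer.} We have
\[
\Lap(|Y|)=H+\sqrt{2/\pi}\,(dI-\mathbf 1\mathbf 1^T).
\]
The matrix $H$ has $K$ eigenvalues in $[-r,r]$, and the others are at least $1/T-r\ge9r$. The vector $\mathbf 1$ is a null vector of $H$. The second term leaves it unchanged and adds $\sqrt{2/\pi}\,d$ to every other eigenvalue. So $\Lap(|Y|)$ and $H$ share the same bottom eigenvectors $V$. Furthermore $\lambda_K(\Lap(|Y|))\le t_1$ and $\lambda_{K+1}(\Lap(|Y|))\ge t_2$. This is \eqref{eq:split}.

\medskip\noindent\emph{2. Leaving one node out.} Fix a node $j$ and let $a=\Adj(\xi)e_j$. Both $\|a\|_2$ and $|E_{jj}|$ are at most $r$. The part of $E$ carried by the edges at $j$ is
\[
E^j=E_{jj}e_je_j^T+\diag(a)-e_ja^T-ae_j^T,\qquad\|E^j\|\le2r .
\]
Let $P'$ project onto the bottom $K$ eigenvectors of $H'=H-E^j$. Then $P'$ is independent of $a$. Given $P'$, the variable $\|P'a\|_2$ is $1$-Lipschitz in the noise at $j$ and has second moment at most $K$. Hence, outside a further event of probability $d^{-2}$, we have $\|P'a\|_2\le\sqrt K+3\sqrt{\log d}$ for every $j$.

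On the range of $I-P'$, the eigenvalues of $H'$ are at least $1/T-3r$. Since $H'V=V\Lambda-E^jV$,
\[
\|(I-P')V\|\le\frac{\|E^jV\|}{1/T-4r}\le2T\big(2r\|V_j\|_2+\|\xi\|_\infty+\|V^Ta\|_2\big).
\]
Insert this into $\|V^Ta\|_2\le\|P'a\|_2+r\|(I-P')V\|$ and use $2Tr\le1/5$. This gives
\[
\|(\Adj(\xi)V)_j\|_2=\|V^Ta\|_2\le C\sqrt{K+\log d}+\tfrac r2\|V_j\|_2 .
\]
For a block $B$ of size $m$, Lemma \ref{lem:row} now yields
\[
\delta_B\le\tfrac54T_B\Big(2r+C\sqrt{m(K+\log d)}+\tfrac r2(1+\delta_B)\Big).
\]
As $m(K+\log d)\le\nu^2$, we conclude that $\delta_B\le CT_B\nu\le1/4$.

\medskip\noindent\emph{3. The first step removes all edges between blocks.} By Lemma \ref{lem:w}, on $S^c$ we have
\[
M_{ij}/2\ge a_1/(4q)=3\sqrt{\log d}>|Y_{ij}|.
\]
Thus $\itr1_{S^c}=0$.

\medskip\noindent\emph{4. The first step keeps each block connected.} Let $w_B$ be the largest threshold $M_{ij}/2$ inside a block $B$ of size $m\ge2$. By Lemma \ref{lem:w} and \eqref{eq:TB},
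\[
w_B\le\frac{2a_0\delta_B^2}m\le Cq\nu^2\sqrt{\log d}\,\Big(\frac m{\Delta^4}+\frac{\log^2d}{m\Delta^2}\Big)\le\frac{\sqrt{\log d}}4+\frac\Delta{32m}.
\]
The last inequality holds for large $C_0$, because $\Delta^4\ge C_0^4q^2\nu^2$ and $\Delta^3\ge C_0^3q\nu^2\log^{5/2}d$. We show that $\lambda_2(\Lap(|\itr1_B|))\ge1$, in two cases.

Suppose first that $\Delta/m\ge8\sqrt{\log d}$. Inside $B$,
\[
|\itr1_{ij}|\ge|\beta_{ij}^*|-3\sqrt{\log d}-w_B\ge|\beta^*_{ij}|-\Delta/(2m).
\]
So $\lambda_2\ge\Delta/2\ge1$.

Suppose instead that $\Delta/m<8\sqrt{\log d}$. Then $w_B\le\frac12\sqrt{\log d}$, and \eqref{eq:rate} gives $m\ge(C_0/8)\sqrt d\log^{5/2}d$. Here the thresholds may exceed the signal, but the noise alone keeps the block connected. Indeed $|\itr1_{ij}|\ge I_{ij}$, where $I_{ij}$ is the indicator of $|Y_{ij}|\ge\frac12\sqrt{\log d}+1$. These indicators are independent, with means at least $\Pb(|Z_{ij}|\ge\frac12\sqrt{\log d}+1)\ge cd^{-1/4}$. Apply \eqref{eq:conc} to the centered indicators. Outside an event of probability $2d^{-3}$, every such block has
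\[
\lambda_2\ge cmd^{-1/4}-4\sqrt{m\log d}\ge1,
\]
provided $C_0$ is large.

\medskip\noindent\emph{5. The second step.} We have shown that $\gap(\itr1)\ge1=b_2\tau$. Since $|\orc|\ge|\itr1|$ entrywise, also $\gap(\orc)\ge b_2\tau$. Finally $\|\nabla_{S^c}\ell(\orc)\|_\infty=\|Z_{S^c}\|_\infty<a_0/q$. Fact \ref{fact:one} completes the proof.

The exceptional events have total probability at most $7d^{-2}$. The number $q$ was used only as an upper bound on the block sizes.\qed

\subsection{Proofs of the optimality results}

Let $\varphi$ be the standard normal density. An entry with mean $\pm\mu$ and a uniform sign has density $f(y)=\varphi(y)e^{-\mu^2/2}\cosh(\mu y)$.

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
(a) Give the basic graph independent uniform signs. The entries of $Y$ are then independent, with density $f$ within blocks and $\varphi$ between blocks. Let $P_0$ be the law of $Y$ for a fixed partition. For each node $j$ outside the block of node $1$, let $P_j$ be the law after swapping $1$ and $j$. This gives $d-q\ge d/2$ distinct partitions.

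A swap changes $2(q-1)$ coordinates from $f$ to $\varphi$, and equally many from $\varphi$ to $f$. Hence
\[
\mathrm{KL}(P_j\|P_0)=2(q-1)\big(h(\mu^2)-h(0)\big),\qquad h(t)=\E\log\cosh(t+\mu Z).
\]
The function $h$ is even, with $|h'|\le1$ and $h''\le1$. So the divergence is at most $2q\min(\mu^2,\mu^4)\le\frac18\log d$. By Fano's inequality, a uniformly chosen $j$ is identified with probability at most $(\frac18\log d+\log2)/\log(d/2)\le1/2$. The support of $\orc$ determines the partition almost surely, which proves (a).

(b) Maximize the sum of $|Y_{ij}|$ over within-block pairs, among all partitions into blocks of size $q$. A wrong partition cuts the true blocks into pieces. Keep a largest piece of each true block, and let $k\ge1$ count the remaining nodes. The partition separates $N\ge qk/2$ true pairs and joins $N$ false pairs.

A piece with $l$ nodes is joined to the rest of its block by total weight at least $\Delta l(q-l)/q$. So the average of $|\beta^*_{ij}|$ over the separated pairs is at least $\mu$. By Jensen's inequality, the expected score falls short of that of the true partition by at least $N\psi(\mu)$. The wrong partition therefore scores at least as high with probability at most $\exp(-N\psi(\mu)^2/4)$. This is at most $d^{-6k}$ when $\mu\ge C\mu^*$.

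There are at most $d^{3k}$ partitions with a given $k$. To specify one, choose the $k$ nodes, and then label these nodes and the at most $k$ kept pieces of split blocks. Summing $d^{-3k}$ over $k\ge1$ proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steep}]
Almost surely no entry of $Y$ vanishes. So if $\orc$ is a fixed point, its weights satisfy $M_S=0$. An eigenvector for $\lambda_{K+1}=\lambda_{K+1}(\Lap(|\orc|))$ is nonconstant on some block. Hence $g_\tau'(\lambda_{K+1})=0$, and $b_1\tau<\lambda_{K+1}$.

The mean of the positive eigenvalues is $q\|Y_S\|_1/|S|$, which is at most $q(\mu+1)$ with probability tending to one. On $S^c$ the fixed point condition then requires
\[
|Z_{ij}|\le a_0\tau/q\le(a_0/b_1)(\mu+1)\le\sqrt{2\log d}.
\]
Since $|S^c|\ge d^2/4$, the probability of this tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Let $\bar f$ and $\bar\varphi$ be $f$ and $\varphi$ conditioned on $|y|\le t=\sqrt{8\log d}$. On this interval $1\le\cosh(\mu y)\le e^{\omega/2}$, so $|\bar f/\bar\varphi-1|\le\omega$. Thus $Q_\pm=\bar\varphi\pm(\bar f-\bar\varphi)/\omega$ are probability densities.

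Replace each edge by an independent draw from $Q_+$, and each non-edge by a draw from $Q_-$. The resulting entries have density $\bar f$ within blocks and $\bar\varphi$ between blocks. Since $t\mu\le1$, removing the conditioning costs at most $2De^{-(t-\mu)^2/2}\le3d^{-2}$ in total variation.
\end{proof}

\section{Proofs for Section \ref{s:reg}}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
The vectors $X^T\varepsilon/n$, $\nabla_{S^c}\ell(\orc)$ and $\sqrt{\kappa_0}(\orc-\beta^*)$ are linear in $\varepsilon$, with $\sigma/\sqrt n$ sub-Gaussian coordinates. With probability at least $1-d^{-2}$, all these coordinates are at most $\gamma/2$ in absolute value. On this event the Lasso $\widetilde\beta$ has error $\epsilon=\|\widetilde\beta-\beta^*\|_2\le3\sqrt s\gamma/\kappa_0$ \citep[Theorem 7.13]{W19}.

Because $s\ge q-1$, both versions of the hypothesis give $\tau\ge C'q\gamma/\sqrt2$. For large $C'$, the two conditions on $\orc$ in Theorem \ref{thm:rsc} follow. After thresholding,
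\[
\|\itr0_{S^c}\|_2\le\epsilon,\qquad\|\itr0_{S^c}\|_1\le\frac{q\epsilon^2}{b_2\tau},\qquad\gap(\itr0)\ge\Delta-2\sqrt q\,\epsilon-b_2\tau\ge b_2\tau .
\]
So $\itr0\in\mathcal N(\eta)$ with $\eta=\max(1,b_2^{-1/2})\sqrt q\,\epsilon/\tau$, which is as small as Theorem \ref{thm:rsc} requires.

It remains to verify RSC. By Cauchy--Schwarz, $\|G(u)\|_\infty^2\le\|Xu\|_2^2/n=u^TG(u)$. If $\|u_{S^c}\|_1\le\frac12\sqrt{\kappa_0}\|u_S\|_2$, then
\[
\|Xu\|_2/\sqrt n\ge\sqrt{\kappa_0}\|u_S\|_2-\|u_{S^c}\|_1\ge\tfrac12\sqrt{\kappa_0}\|u_S\|_2 .
\]
As $\kappa_0\le1$, this gives $\mathrm{RSC}(\sqrt{\kappa_0}/2)$ with $\kappa=\kappa_0/5$. In the second version, $\mathrm{RSC}(\sqrt q)$ holds by assumption. Now apply Theorem \ref{thm:rsc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Let $h=\beta^*-\widetilde\beta$ and $v=\sigma^2+\|h\|_2^2$. Since $s\log d=o(n)$, we have $\|h\|_2=o_P(\sigma)$ \citep[Theorems 7.13 and 7.16]{W19}. Condition on the first half of the data and on $R$. The rows of $X_2$ are then independent $N(hR_i/v,\,I-hh^T/v)$ vectors, so
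\[
Y\sim N\Big(\beta^*+\Big(\frac{\|R\|_2^2}{n'v}-1\Big)h,\ \ \sigma_n^2\Big(I-\frac{hh^T}v\Big)\Big).
\]
Since $\|R\|_2^2/v\sim\chi^2_{n'}$, we have $\sigma_n=(1+o_P(1))\sigma\sqrt{2/n}$. The law above differs from $N(\beta^*,\sigma_n^2I)$ only in the direction of $h$. In that direction the mean is shifted by $o_P(\sigma_n)$ and the variance is multiplied by $1-o_P(1)$. So the total variation distance is $o_P(1)$.

By the proof of Theorem \ref{thm:main}, with probability tending to one the second iterate is supported on $S$ and has gap at least $b_2\tau$. The residual of the least squares oracle is independent of $X_{S^c}$ and has norm at most $\|\varepsilon\|_2$. Hence, with probability tending to one,
\[
\|\nabla_{S^c}\ell(\orc)\|_\infty\le4\sigma\sqrt{\log d/n}<a_0\tau/q .
\]
Fact \ref{fact:one} shows that the third step returns the oracle.

For a bounded number of equal blocks we have $D=O(|S|)=o(n)$. So $\|X\|^2\le2n$ with probability tending to one. On that event, regression data can be simulated from $Y\sim N(\beta^*,\frac{\sigma^2}{2n}I)$ by adding independent $N(0,\sigma^2I-\frac{\sigma^2}{2n}XX^T)$ noise to $XY$. The lower bound for recovering the partition in Theorem \ref{thm:minimax}(a) therefore transfers to regression.
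\end{proof}

\end{document}
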